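\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact fidelity scaling functions of the nonreciprocal Aubry-Andr\'e-Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the finite-size scaling functions of the self-normal and biorthogonal fidelity susceptibilities of the nonreciprocal Aubry-Andr\'e-Harper ring. The results hold for every nonreciprocity $g>0$, for the ground state and for each fixed excited state. With $\lambda=e^{g+s/N}$, we prove that $\lambda^2\chi/N^2$ converges to a function of $s$ that is independent of $g$ and depends on the Fibonacci size $N$ only through its parity. The biorthogonal function is an elementary series. The self-normal function is a variance with respect to a measure built from Sudler's sine product. On odd rings, the low excited levels meet in exceptional points at $\lambda_{\rm EP}=e^g4^{-1/N}$, up to corrections smaller than any power of $1/N$. There the self-normal susceptibility diverges as $N/|\lambda-\lambda_{\rm EP}|$. This explains the linear law seen in numerical work as a pole of the $N^2$ scaling function, cut off by a finite parameter step.
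\end{abstract}

\maketitle

{\it Introduction.-} Non-Hermitian lattices have transitions with no Hermitian analogue \cite{reviews}. A basic example is the delocalization caused by nonreciprocal hopping, which is accompanied by the appearance of complex energies \cite{HN}.

The Aubry-Andr\'e-Harper (AAH) model \cite{AAH} gives a deterministic version of this transition. With hopping amplitudes $e^{\pm g}$, its critical point lies at $\lambda_c=e^g$ \cite{Jiang}. Numerical work found a correlation length exponent $\nu=1$ and a dynamical exponent equal to $2$ \cite{Zhai}.

The fidelity susceptibility detects such transitions without an order parameter \cite{Gu}. In the Hermitian AAH model it has been used to extract exponents \cite{Wei}, and the Fibonacci sizes split into three subsequences \cite{Cookmeyer}. In non-Hermitian systems it has a self-normal and a biorthogonal form \cite{Sun,Tzeng}. At a generic second-order exceptional point (EP), the first has a simple pole and the second a double pole \cite{BG,Sol,IK}, while the real part of the biorthogonal fidelity across the EP tends to $1/2$ \cite{Tu}.

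Zeng, Cai, Wang and Sun \cite{Zeng} computed both susceptibilities of the nonreciprocal AAH ring by exact diagonalization; see Ref.~\cite{Ren} for related numerics. They found $N^2$ scaling for the ground state, with separate data collapses for even and odd $N$, and also for the first excited state on even rings. For the first excited state on odd rings they reported a self-normal susceptibility proportional to $N$, and proposed it as a new scaling law. To our knowledge, none of these laws has been derived and the scaling functions are unknown. Do they depend on $g$? Why are there two subsequences? Does the linear law need a new exponent?

In this work we answer these questions analytically. We show that, near the bottom of the spectrum, the model at any $g>0$ reduces to a chain with hopping in one direction only. The reduction gives the low levels, the positions of their EPs and both scaling functions. Unidirectional chains are a known solvable limit \cite{FZ}. The new step is that the critical eigenvectors at finite $g$ are obtained from that limit by a short-range map, which drops out of the fidelities.

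{\it Model.-} We consider one particle on a ring, with
\begin{equation}
H=\sum_{j=1}^N\left[-e^{-g}c_j^\dagger c_{j+1}-e^{g}c_{j+1}^\dagger c_j+2\lambda\cos(2\pi\omega j)\,c_j^\dagger c_j\right].
\end{equation}
Here $g>0$ is fixed, $N=q_r$ is a Fibonacci number ($q_1=q_2=1$), and $\omega=q_{r-1}/q_r$ approximates $\alpha=(\sqrt5-1)/2$. The levels $E_0,E_1,\dots$ are ordered by real part, with either order allowed within a conjugate pair. The critical window is parametrized by
\begin{equation}
\lambda=\lambda_c\,e^{s/N},\qquad \lambda_c=e^g,
\end{equation}
so that $s\simeq N(\lambda-\lambda_c)/\lambda_c$.

Set $\phi=0$ for even $N$ and $\phi=1/2$ for odd $N$. The index $m$ always runs over $\mathbb Z+\phi$ unless stated otherwise. With braces denoting the fractional part, define
\begin{equation}
x_m=\{(m-\phi)\alpha\},\qquad D(z)=2\cos(2\pi\sqrt z)-2(-1)^N .
\end{equation}
The points $x_m$ are the limiting positions $j/N$ of the deepest potential wells, measured from a deepest one. The zeros of $D$ are the numbers $m^2$.

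{\it Fidelity susceptibility.-} Let $\psi^R$, $\psi^L$ be the right and left eigenvectors of level $n$ at $\lambda$, and let primes refer to $\lambda'=\lambda+\delta\lambda$. As in Ref.~\cite{Zeng}, we use
\begin{equation}
F_n^S=\frac{|\langle\psi^R|\psi'^R\rangle|}{\|\psi^R\|\,\|\psi'^R\|},\qquad
F_n^B=\frac{\langle\psi^L|\psi'^R\rangle\langle\psi'^L|\psi^R\rangle}{\langle\psi^L|\psi^R\rangle\langle\psi'^L|\psi'^R\rangle},\qquad
\chi_n^{S,B}=\lim_{\delta\lambda\to0}\frac{2(1-F_n^{S,B})}{(\delta\lambda)^2}.
\end{equation}
For a complex level $\chi^B_n$ is complex, and the definition through $-2\ln|F|$ gives its real part. Finite-size scaling postulates that $\chi$ equals $N^{2/\nu}$ times a function of $N^{1/\nu}(\lambda-\lambda_c)$.

Two objects enter the self-normal scaling function. The first is a probability measure on $[0,1]$ built from the Sudler product,
\begin{equation}
P_j=\prod_{k=1}^j|2\sin\pi k\alpha|,\qquad
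\pi_N(j)=\frac{P_j^{-4}}{\sum_{k=0}^{N-1}P_k^{-4}},\qquad
\mu=\lim_{r\to\infty}\sum_{j=0}^{N-1}\pi_N(j)\,\delta_{j/N}.
\end{equation}
We show in Appendix A that this weak limit exists, has no atoms and has full support. The second is the envelope
\begin{equation}
\Gamma_z(x)=D(z)^{x}\prod_{0<x_m\le x}\frac{(m-\phi-x_m/\sqrt5)^2}{m^2-z},
\end{equation}
with the factors taken in order of increasing $|m|$. For a function $f$ we write ${\rm Var}_z f=\langle|f|^2\rangle-|\langle f\rangle|^2$, where the average is taken with the normalized weight $|\Gamma_z|^2d\mu$.

{\it Phase transitions.-} We begin with the spectrum. The solutions of the quantization condition
\begin{equation}
D(\kappa^2)=e^{-s}
\label{quant}
\end{equation}
are, up to sign, $\kappa_0$, $\kappa_{2k-1}=k-\kappa_0$ and $\kappa_{2k}=k+\kappa_0$ with $k\ge1$, where
\begin{equation}
\kappa_0=\frac i\pi\,{\rm arsinh}\frac{e^{-s/2}}2\quad(N\text{ even}),\qquad
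\kappa_0=\frac1\pi\arccos\frac{e^{-s/2}}2\quad(N\text{ odd}).
\end{equation}
For odd $N$, $\kappa_0$ is real above $s_*=-\ln4$ and imaginary below it.

{\bf Theorem 1.} {\it There are a constant $a>0$, depending only on $g$, and a real function $\mathcal E_N(s)$ such that, for each fixed $n$ and uniformly for bounded $s$,}
\begin{equation}
E_n=\mathcal E_N(s)+a\,\kappa_n^2/N^2+O(N^{-3}).
\end{equation}

Thus the dynamical exponent is exactly $2$. Condition (\ref{quant}) has the form suggested by the Chambers relation \cite{Chambers}. Our main result concerns the eigenvectors.

{\bf Theorem 2.} {\it Fix $n$, and let $N\to\infty$ through Fibonacci numbers of one parity. Write $\kappa=\kappa_n(s)$ and $z=\kappa^2$, and let dots denote $d/ds$. Then
\begin{equation}
\lambda^2\chi_n^{B}/N^2\to\Phi_n^B(s),\qquad \lambda^2\chi_n^{S}/N^2\to\Phi_n^S(s),
\end{equation}
locally uniformly in $s$, except at $s=s_*$ when $N$ is odd and $n\ge1$. The limits are independent of $g$ and are given by
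\begin{align}
\Phi_n^B&=\frac{\ddot z^{\,2}}{2\dot z^2}-\frac{\dddot z}{3\dot z}
-\frac1{\pi^2}\sum_{l=1}^\infty\frac1{l^2}\,
\frac{\cos^2[\pi\kappa(1-2\{l\alpha\})+\pi\phi]}{\cos^2(\pi\kappa+\pi\phi)},
\label{PhiB}\\
\Phi_n^S&=|\dot z|^2\,\mathcal G(z),\qquad
\mathcal G(z)={\rm Var}_z\sum_m\frac{\frac12-\{x-x_m\}}{m^2-z}.
\label{PhiS}
\end{align}
The function $\Phi_n^S$ is strictly positive, and $\Phi_n^B$ has at most isolated zeros.}

This proves the scaling hypothesis with $\nu=1$. It also proves that there are exactly two subsequences, since the two families of odd Fibonacci numbers have the same limit.

For the ground state, $z=\kappa_0^2$ is real and analytic in $s$ for both parities, so the scaling functions have no singularity. At $\kappa=0$ the ratio in Eq.~(\ref{PhiB}) is defined by continuity. The two parities differ qualitatively on the localized side. As $s\to+\infty$,
\begin{equation}
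\Phi_0^B\simeq\frac{e^{-s}}{\pi^2}\sum_{l\ge1}\frac{\{l\alpha\}(1-\{l\alpha\})}{l^2}\quad(N\text{ even}),\qquad
\Phi_0^B\to-\frac{\alpha^6}{8}\quad(N\text{ odd}).
\label{tails}
\end{equation}
The negative plateau arises because an odd ring has two equally deep wells.

On even rings, the first excited state belongs to the conjugate pair $z=(1\mp\kappa_0)^2$ throughout the window. It meets no EP there, and both susceptibilities are of order $N^2$.

On odd rings, the excited levels collide in pairs at $s_*$.

{\bf Theorem 3.} {\it Fix $k\ge1$ and a bounded open interval of $s$ containing $s_*$. For all large odd $N$, the levels $2k-1$ and $2k$ have exactly one EP in this interval. It is of second order and lies at
\begin{equation}
\lambda_{\rm EP}=e^g\,4^{-1/N}+O(N^{-K})\quad\text{for every }K .
\end{equation}
Let $A_k=k^2\mathcal G(k^2)/\pi^2$, a positive number independent of $g$. As $1/N$, $N|\lambda-\lambda_{\rm EP}|$ and $N|\lambda'-\lambda_{\rm EP}|$ tend to zero, at any relative rates, the fidelity of either level obeys}
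\begin{equation}
1-F^S=\bigl(2A_k+o(1)\bigr)\frac N{\lambda_c}\left|\sqrt{\lambda'-\lambda_{\rm EP}}-\sqrt{\lambda-\lambda_{\rm EP}}\right|^2 .
\label{EP}
\end{equation}

Letting $\lambda'\to\lambda$ gives
\begin{equation}
\chi^S_1\simeq\frac{A_1N}{\lambda_c\,|\lambda-\lambda_{\rm EP}|}.
\end{equation}
The self-normal susceptibility is therefore unbounded at each large odd $N$, and it has no peak height to scale.

A numerical scan with a step $\delta\lambda\ll1/N$ sees a finite peak, at the step that contains $\lambda_{\rm EP}$. For that step one root in Eq.~(\ref{EP}) is real and the other is imaginary, so
\begin{equation}
1-F_1^S\simeq 2A_1N\,\delta\lambda/\lambda_c ,
\end{equation}
wherever the EP lies inside the step. This accounts for the linear law of Ref.~\cite{Zeng}, where the fitted exponent was $0.97$. It also predicts that the apparent susceptibility, $4A_1N/(\lambda_c\delta\lambda)$, depends on the step size. The only exponent involved is $\nu=1$. Table~\ref{tab} collects the results.

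\begin{table}[h]
\caption{Behavior of the scaling functions $\Phi=\lim\lambda^2\chi/N^2$ for real $s$. All entries are independent of $g$.}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Ground state} & \multicolumn{2}{c|}{First excited state}\\ \hline
 & $\Phi_0^B$ & $\Phi_0^S$ & $\Phi_1^B$ & $\Phi_1^S$\\ \hline
Even $N$ & regular & regular, positive & regular & regular, positive\\ \hline
Odd $N$ & regular & regular, positive & $\simeq-1/[8(s-s_*)^2]$ near $s_*$ & $\simeq A_1/|s-s_*|$ near $s_*$\\ \hline
\end{tabular}
\end{table}

{\it Conclusion.-} We have solved the finite-size scaling of both fidelity susceptibilities for the low levels of the nonreciprocal AAH ring. The scaling functions are independent of the nonreciprocity and are fixed by the parity of $N$ and the arithmetic of $\alpha$. The quadratic and linear laws come from the same function.

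The limit is taken at fixed $g>0$, fixed level index and bounded $s$. We make no claim outside this window. The crossover to $g=0$, levels in the bulk of the spectrum and interacting chains remain open.

\bigskip

{\it Appendix A: Sine products.-} Throughout the appendices, $c,C>0$ are constants independent of $N$, and $\|\theta\|_{\mathbb T}$ is the distance from $\theta$ to the nearest integer. We treat $z$ and $s$ as independent complex variables in a compact set on which $D(z)\neq0$. All estimates are uniform there. We put $L=\lceil\ln^2N\rceil$ and $\Lambda_n=e^{C\ln^2(2n)}$, with $C$ allowed to change from line to line.

Shift the origin of the ring so that the potential is $V(\theta_j)$, where
\begin{equation}
V(\theta)=-2\lambda\cos2\pi\theta,\qquad \theta_j=(-1)^r\phi/N+j\omega .
\end{equation}
Label the sites $0\le j<N$ by $j_m\equiv(m-\phi)q_{r-1}\pmod N$, with $-N/2<m\le N/2$. Cassini's identity $q_{r-1}^2\equiv(-1)^r\pmod N$ gives $\theta_{j_m}\equiv(-1)^rm/N\pmod 1$. For fixed $m$, $j_m/N\to x_m$.

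Let $\vartheta=\sqrt z/N$ and
\begin{equation}
v(\theta)=2\lambda(\cos2\pi\vartheta-\cos2\pi\theta)=4\lambda\sin\pi(\theta-\vartheta)\sin\pi(\theta+\vartheta),\qquad
\Pi_n(\theta)=\prod_{k=1}^nv(\theta+k\omega).
\end{equation}
Then $\Pi_N(\theta_j)=\lambda^ND(z)$ and $|v(\theta_{j_m})|\ge c(1+m^2)/N^2$. Define
\begin{equation}
\xi_0=1,\qquad \xi_{j-1}=v(\theta_j)\xi_j,\qquad \tilde\xi_j=e^{gj}\xi_j .
\end{equation}
The sequence $\tilde\xi$ solves a unidirectional chain, and $\tilde\xi_{j+N}=\tilde\xi_je^{-s}/D(z)$.

We use two standard facts about the rotation by $\omega$ \cite{KN}. Any $n\le N$ consecutive points of an orbit are $c/n$-separated. The sum of a function over these points differs from $n$ times its mean by at most $C\ln(2n)$ times its total variation.

Apply these facts to $\ln\max(|2\sin\pi\theta|,c/n)$, which has mean $O(1/n)$ and variation $O(\ln 2n)$. For $n\le3L$ and real $\theta$, we obtain
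\begin{equation}
\Lambda_n^{-1}\min_{1\le k\le n}|v(\theta+k\omega)|\le\lambda_c^{-n}|\Pi_n(\theta)|\le\Lambda_n .
\label{short}
\end{equation}
In the same way, $|\Pi_n(-\vartheta)|\ge\lambda_c^n/\Lambda_n$ on the whole complex disc $|\vartheta|\le c/n$. Also, for a bounded function $G$ of bounded variation,
\begin{equation}
\sum_{|m|>M}G(j_m/N)\,\frac\pi N\cot\frac{\pi m}N=O\!\left(\frac{\ln M}M\right).
\label{tail}
\end{equation}
Indeed, the mean of $G$ cancels between $m$ and $-m$. The remainder has partial sums $O(\ln|m|)$ and is summed by parts.

{\bf Lemma 1.} {\it (a) For $0\le j<N$ we have $\tilde\xi_j=\Gamma^N(j)/P_j^2$, with $c\le|\Gamma^N|\le C$ and $|\ln P_j|\le C\ln N$. If $s\to-\ln D(z)$, then $\Gamma^N(j_m)\to\Gamma_z(x_m)$. Moreover $\Gamma^N(j)\to\Gamma_z(x)$ whenever $j/N\to x\in(0,1)$ and $x$ is none of the $x_m$.

(b) The measure $\mu$ exists and has full support. For some $\tau>0$ and all intervals $I$, the events $j/N\in I$ and $\{j\alpha\}\in I$ have $\pi_N$-probability at most $C(|I|+1/N)^\tau$. For continuous $G$ on $[0,1]$ and $Q$ on the circle,}
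\begin{equation}
\sum_j\pi_N(j)\left[G(j/N)-\int G\,d\mu\right]Q(j\alpha)\to0 .
\label{mix}
\end{equation}

{\it Proof.} Put $\eta=N\alpha^r$. Then $0<\eta<1/2$ and $\eta\to1/\sqrt5$. Since $q_r\alpha-q_{r-1}=-(-\alpha)^r$, we have $j_m\alpha\equiv(-1)^r(m-\phi-\eta j_m/N)/N$. Hence
\begin{equation}
\Gamma^N(j)=e^{-sj/N}\prod_{0<j_m\le j}\frac{\sin^2[\pi(m-\phi-\eta j_m/N)/N]}{\sin^2(\pi m/N)-\sin^2\pi\vartheta}.
\end{equation}
The logarithm of the $m$th factor is $-2(\phi+\eta j_m/N)(\pi/N)\cot(\pi m/N)+O(m^{-2})$. By Eq.~(\ref{tail}), the factors with $|m|>M$ contribute $1+O(\ln M/M)$, uniformly in $j$ and $N$. The remaining factors have finite nonzero limits. This proves the claims about $\Gamma^N$.

Next we use the factorization of $P_j$ introduced in Refs.~\cite{VM,GKN,ATZ}. Write $j=\sum_{i=2}^{r-1}b_iq_i$, with digits $b_i\in\{0,1\}$ and $b_ib_{i+1}=0$. Cutting the product into blocks of lengths $q_i$, largest first, gives
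\begin{equation}
\ln P_j=\sum_ib_iU_i(t_i),\qquad t_i=\sum_{k\ge2}b_{i+k}(-\alpha)^k\in[-\alpha^2,\alpha],\qquad
U_i(t)=\sum_{k=1}^{q_i}\ln\left|2\sin\pi\bigl(k\alpha-(-\alpha)^it\bigr)\right| .
\end{equation}
Take the labeling above with $N=q_i$ and integer $m$, and use $\prod_{m\ne0}|2\sin(\pi m/N)|=N$. Then
\begin{equation}
e^{U_i(t)}=2N\left|\sin\frac{\pi\eta(1+t)}N\right|\prod_{m\ne0}\left|\frac{\sin[\pi(m-\eta(t+j_m/N))/N]}{\sin(\pi m/N)}\right| .
\end{equation}
No factor vanishes, because $1+t\ge\alpha$ and $\eta(1+\alpha)<1$. Equation (\ref{tail}), applied to the logarithm and to its derivative, shows that the $U_i$ are uniformly bounded, uniformly Lipschitz and converge uniformly to a limit $U$ (compare Ref.~\cite{ATZ}). In particular $|\ln P_j|\le C\ln N$, and changing one digit changes $\ln P_j$ by $O(1)$.

Given all other digits, any three consecutive digits can be filled in at least two ways. Prescribing $k$ consecutive digits therefore has probability at most $Ce^{-ck}$. Any admissible choice of the top $k$ digits has probability at least $e^{-Ck}$, since it can be reached by changing at most $k+1$ digits.

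The top $k$ digits determine $j/N$ up to $O(\alpha^k)$, and the bottom $k$ digits determine $\{j\alpha\}$ on the circle to the same accuracy. In both cases an interval of length $\alpha^k$ is compatible with only $O(1)$ choices of these digits. This gives the bound on intervals, and full support for any limit measure.

For Eq.~(\ref{mix}), uniform approximation and linearity let us assume that $Q$ is positive and depends on finitely many bottom digits. Let $\mathcal Z_i(b_i,b_{i+1},\dots)$ be the sum of $Q\exp[-4\sum_{k<i}b_kU_k(t_k)]$ over the digits below $i$. Then $\mathcal Z_{i+1}=\mathcal L_i\mathcal Z_i$, where $\mathcal L_i$ multiplies by $e^{-4b_iU_i(t_i)}$ and sums over the admissible $b_i$. These operators converge in norm to the operator $\mathcal L$ defined by $U$.

For large $i$, the oscillation of $\ln\mathcal Z_i$ is bounded. It is $O(\alpha^k)$ on sequences that share their first $k$ digits. So $\mathcal Z_i/\max\mathcal Z_i$ stays in a compact set of strictly positive functions.

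The Ruelle-Perron-Frobenius theorem \cite{Bowen} applies to $\mathcal L$, since the shift is mixing and the potential is H\"older continuous. It states that, for each positive continuous $\mathcal Z$, the iterates $\mathcal L^k\mathcal Z$, divided by the $k$th power of the leading eigenvalue, converge uniformly to a positive multiple of one positive eigenfunction $\mathcal Z_\infty$. The convergence is uniform on compact sets of $\mathcal Z$.

Write $\mathcal Z_i=\mathcal L_{i-1}\cdots\mathcal L_{i-k}\mathcal Z_{i-k}$, and let first $i\to\infty$ and then $k\to\infty$. We obtain $\mathcal Z_i/\max\mathcal Z_i\to\mathcal Z_\infty/\max\mathcal Z_\infty$. The law of the top $k$ digits under the weight $Q\pi_N$ therefore converges to a limit independent of $Q$. This proves both the existence of $\mu$ and Eq.~(\ref{mix}). $\square$

\medskip

{\it Appendix B: The state at the spectral edge.-} The substitution $\psi_j=e^{gj}y_j$ \cite{HN} turns $H$ into the operator
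\begin{equation}
(h_\theta y)_j=-y_{j+1}-y_{j-1}+V(\theta+j\omega)y_j
\end{equation}
at $\theta=\theta_0$, with the boundary condition $y_{j+N}=e^{-gN}y_j$. On $\ell^2(\mathbb Z)$, Fourier transformation maps $h_\theta$ to
\begin{equation}
(\hat h_\theta Y)(x)=-\lambda\left[e^{2\pi i\theta}Y(x+\omega)+e^{-2\pi i\theta}Y(x-\omega)\right]-2\cos(2\pi x)Y(x).
\end{equation}

We need one result from the spectral theory of the almost Mathieu operator. For Diophantine frequency and subcritical coupling, its transfer-matrix cocycle is almost reducible \cite{AJ}. By Eliasson's theorem \cite{Eliasson}, it is then analytically conjugate to a constant at every energy whose rotation number $\varrho$ satisfies $2\varrho\in\alpha\mathbb Z+\mathbb Z$. At such an energy in the spectrum, the constant can be taken to be plus or minus a unipotent matrix.

This applies to $\hat h_0$ at $\lambda=\lambda_c>1$ and $\omega=\alpha$, at the bottom $E_*$ of the spectrum. It gives nonzero real solutions $(\pm1)^n\Omega(x+n\alpha)$, with $\Omega$ analytic and $\Omega(x+1)=\pm\Omega(x)$. At the bottom of the spectrum a solution has at most one node \cite{Teschl}, so a recurrent solution has none. Both signs are therefore positive, and we may take
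\begin{equation}
\hat h_0\Omega=E_*\Omega,\qquad \Omega>0 .
\end{equation}

{\bf Lemma 2.} {\it Fix an integer $K\geq3$, and let $\epsilon=(\vartheta,\lambda-\lambda_c,\omega-\alpha)$. There are real polynomials $E$ and $u=(u_j)$ in $\epsilon$, the second with rapidly decreasing sequences as coefficients, such that
\begin{equation}
\|(h_\vartheta-E)u\|_{\ell^1}=O(|\epsilon|^K),\qquad E(-\vartheta)=E(\vartheta),\qquad u_j(-\vartheta)=u_{-j}(\vartheta).
\end{equation}
At $\epsilon=0$, all $u_j$ are positive. For real $s$ and $\theta$, we have $h_\theta\ge\mathcal E_N(s)-CN^{-K}$, where $\mathcal E_N=E|_{\vartheta=0}$.}

{\it Proof.} We use the ground-state transformation, as in Ref.~\cite{Kozlov}. At $\epsilon=0$,
\begin{equation}
\Omega\,(\hat h_0-E_*)(\Omega X)=-\lambda_c[\mathcal I(x)-\mathcal I(x-\alpha)],\qquad
\mathcal I(x)=\Omega(x)\Omega(x+\alpha)[X(x+\alpha)-X(x)].
\end{equation}
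Since $\alpha$ is Diophantine, $\mathcal I(x)-\mathcal I(x-\alpha)$ can be made equal to any smooth function of mean zero. The free constant in $\mathcal I$ can be chosen so that $\mathcal I/[\Omega\,\Omega(\cdot+\alpha)]$ has mean zero, and then $X$ can be found. So on smooth functions $\hat h_0-E_*$ has kernel $\mathbb C\Omega$ and range $\Omega^\perp$.

The Rayleigh-Schr\"odinger equations can therefore be solved to every order, uniquely in intermediate normalization. We truncate at order $K$. The remainder is as stated, because each Taylor coefficient of the potential grows only polynomially in $j$. Uniqueness gives reality and the reflection symmetry. At $\epsilon=0$, $u$ is an $\ell^2$ ground state of $h_0$ with $u_0=\int\Omega>0$, so it is positive.

For real $s$ and $\vartheta=0$, the Fourier transform $\hat u$ is real and close to $\Omega$, hence positive. The Schur test with the weight $\hat u$ gives $\hat h_\theta\ge\min_x(\hat h_0\hat u)/\hat u\ge\mathcal E_N-CN^{-K}$. $\square$

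Let $a$ be the coefficient of $\vartheta^2$ in $E$. Then
\begin{equation}
E=\mathcal E_N(s)+az/N^2+O(N^{-3}).
\label{Ez}
\end{equation}
We prove $a>0$ below. A quantity is called {\it negligible} if it is $O(N^{C-K})$ with an exponent $C$ independent of $K$. We take $K$ as large as needed.

\medskip

{\it Appendix C: Reduction to the unidirectional chain.-} We look for solutions of the form
\begin{equation}
w_j=\xi_jJ(\theta_j),\qquad \check w_j=J(-\theta_j)/\xi_{j-1},\qquad
J(\theta)=\beta+\sum_{l=1}^L\frac{\ell_l(\theta+l\omega)}{v(\theta+l\omega)},
\label{ansatz}
\end{equation}
where each $\ell_l$ is a linear combination of $1$ and $\sin2\pi\theta$. The use of interpolation in the phase is in the spirit of Ref.~\cite{Jit}. Writing $h=h_{\theta_0}$, substitution gives $((h-E)w)_j=\xi_j\mathcal R(\theta_j)$ and $((h-E)\check w)_j=\mathcal R(-\theta_j)/\xi_{j-1}$, with
\begin{equation}
\mathcal R(\theta)=[V(\theta)-E]J(\theta)-v(\theta)J(\theta-\omega)-\frac{J(\theta+\omega)}{v(\theta+\omega)} .
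\end{equation}

{\bf Lemma 3.} {\it One can choose $\beta$ and $\ell_l$, holomorphic in $(z,s)$, with the following properties.

(i) The coefficients of $\ell_l$ are bounded by $\Lambda_l\lambda_c^{-l}$. They and $\beta$ converge to real limits independent of $(z,s)$.

(ii) $\mathcal R(\pm\theta_j)$ is negligible for all $j$.

(iii) The Wronskian $W_j=w_j\check w_{j+1}-w_{j+1}\check w_j$ converges, uniformly in $j$, to a constant $W>0$.}

{\it Proof. Step 1: the poles.} Introduce $\gamma(\theta)=\gamma_0+\gamma_1\sin2\pi\theta$. Define $\ell_l$ by
\begin{equation}
\ell_l(\vartheta)=\gamma(\vartheta)\,u_{-l}(\vartheta)/\Pi_{l-1}(-\vartheta)
\label{interp}
\end{equation}
and by the same equation with $\vartheta\to-\vartheta$. Its two coefficients are even holomorphic functions of $\vartheta$. For bounded $\gamma_0,\gamma_1$ they obey the bound in (i), by the estimate after Eq.~(\ref{short}) and Cauchy's inequality on $|\vartheta|\le c/l$. We impose the two conditions
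\begin{equation}
J(\pm\vartheta)=\gamma(\pm\vartheta)\,u_0(\vartheta).
\label{match}
\end{equation}

The function $\mathcal R$ is rational in $e^{2\pi i\theta}$. It is bounded as ${\rm Im}\,\theta\to\pm\infty$, because $V-E-v$ is constant and $v(\theta)[J(\theta)-J(\theta-\omega)]$ stays bounded. For $\vartheta\ne0$ its poles are simple and lie at $\pm\vartheta-l\omega$, with $1\le l\le L+1$. Hence
\begin{equation}
\mathcal R(\theta)=\mathcal R_0+\sum_{l=1}^{L+1}\frac{r_l(\theta+l\omega)}{v(\theta+l\omega)},
\end{equation}
with $\mathcal R_0$ constant and $r_l$ of the same form as $\ell_l$. Comparing residues, for $2\le l<L$,
\begin{equation}
r_l(\vartheta)=[V(\vartheta-l\omega)-E]\ell_l(\vartheta)-v(\vartheta-l\omega)\ell_{l+1}(\vartheta)-\frac{\ell_{l-1}(\vartheta)}{v(\vartheta-(l-1)\omega)}
=\frac{\gamma(\vartheta)\,((h_\vartheta-E)u)_{-l}}{\Pi_{l-1}(-\vartheta)} .
\end{equation}
For $l=1$ the third term is replaced by $-J(\vartheta)$, and Eq.~(\ref{match}) gives the same final expression. The same holds at $-\vartheta$. The values of $r_L$ and $r_{L+1}$ are $O(\Lambda_L\lambda_c^{-L})$.

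Recovering the coefficients from the values at $\pm\vartheta$ costs a factor $O(N)$ when $|z|=1$ or larger. Smaller $|z|$ is covered by the maximum principle at fixed $(\gamma_0,\gamma_1)$, with the defect in Eq.~(\ref{match}) subtracted from $r_1$. So all $r_l$ are negligible.

{\it Step 2: the constant.} Evaluate the ansatz at the phase $\vartheta$. That is, put $y_j=J(\vartheta+j\omega)/\Pi_j(\vartheta)$ for $j\ge0$, and $y_{-1}=\ell_1(\vartheta)$. Then
\begin{equation}
((h_\vartheta-E)y)_j=\mathcal R(\vartheta+j\omega)/\Pi_j(\vartheta),\qquad 0\le j\le L .
\end{equation}
Multiply by $u_j$ and sum by parts. The boundary term at the left end vanishes, since $(y_{-1},y_0)=\gamma(\vartheta)(u_{-1},u_0)$. The boundary term at the right end is $O(\Lambda_L\lambda_c^{-L})$, and $(h_\vartheta-E)u$ is negligible.

It follows that $\mathcal R_0\sum_{j=0}^Lu_j/\Pi_j(\vartheta)$ is negligible. The sum has a strictly positive limit, by the positivity in Lemma 2. Thus $\mathcal R_0$ is negligible, and (ii) follows from $|v(\theta_j)|\ge c/N^2$.

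{\it Step 3: solving the conditions.} Take the even part of Eq.~(\ref{match}), and its odd part divided by $\vartheta$. These are two homogeneous linear equations for $(\beta,\gamma_0,\gamma_1)$. By dominated convergence, their matrix tends to a real $2\times3$ matrix $\mathsf M$, independent of $(z,s)$.

A vector in $\ker\mathsf M$ defines a function $J_\infty$ by Eq.~(\ref{ansatz}) with $\epsilon=0$ and $L=\infty$. It is holomorphic off the real axis. In this limit all the errors in Steps 1 and 2 vanish, so $J_\infty$ satisfies $\mathcal R\equiv0$.

Suppose that $J_\infty(i\infty)=0$. If $J_\infty$ began with a power $e^{2\pi ik\theta}$, $k\ge1$, then $v(\theta)[J_\infty(\theta)-J_\infty(\theta-\alpha)]$ would contain a nonzero term of order $k-1$. Nothing else in $\mathcal R$ can cancel it. So $J_\infty$ vanishes in the upper half-plane.

Now let $\theta$ approach $-\alpha$ vertically. The terms with $l\ge2$ stay bounded, because $\|(l-1)\alpha\|_{\mathbb T}\ge c/l$. This forces $\ell_1=0$. Since $u_{-1}>0$, we get $\gamma_0=\gamma_1=0$, and then $\beta=0$.

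Hence $J_\infty(i\infty)$ is an injective linear function on $\ker\mathsf M$, and $\mathsf M$ has rank two. At finite $N$ we take $(\beta,\gamma_0,\gamma_1)$ to be the cross product of the two rows. It is holomorphic and converges to a nonzero real vector. This proves (i).

{\it Step 4: the Wronskian.} We have $W_j=\mathcal W(\theta_j)$, where
\begin{equation}
\mathcal W(\theta)=J(\theta)J(-\theta-\omega)-\frac{J(\theta+\omega)J(-\theta)}{v(\theta)v(\theta+\omega)} .
\label{wron}
\end{equation}
By (ii), $W_j-W_{j-1}$ is negligible. So it suffices to consider the site with $\theta_j\equiv1/2$.

The function $\mathcal W_\infty$ formed from $J_\infty$ is holomorphic in the upper half-plane and has the periods $1$ and $\alpha$. It is therefore constant, equal to $W=|J_\infty(i\infty)|^2>0$. Since $\|1/2+l\omega\|_{\mathbb T}\ge c/(1+|l|)$ for $|l|\le L+1$, and likewise for $\alpha$ and all $l$, dominated convergence gives $\mathcal W(1/2)\to\mathcal W_\infty(1/2+i0)=W$. $\square$

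We now pass from approximate to exact solutions. Put
\begin{equation}
T_j=\begin{pmatrix}V(\theta_j)-E&-1\\1&0\end{pmatrix},\qquad
Y_j=\begin{pmatrix}\lambda^jw_{j+1}&\lambda^{-j}\check w_{j+1}\\ \lambda^jw_j&\lambda^{-j}\check w_j\end{pmatrix}.
\end{equation}
Lemmas 1 and 3 give $\|Y_j^{\pm1}\|\le N^C$ for $|j|\le3N$. They also show that $Y_j^{-1}T_jY_{j-1}$ equals ${\rm diag}(\lambda^{-1},\lambda)$ up to a negligible matrix. A product of $n\le3N$ such matrices, or of their inverses, differs from the product of the diagonal parts by $\lambda_c^n$ times a negligible matrix.

Let $\Delta={\rm tr}\,T_N\cdots T_1$. We have $Y_N=Y_0\,{\rm diag}(1/D,D)$, and the Floquet formula reads $\det(H-E)=\Delta-2\cosh gN$. Therefore
\begin{equation}
\lambda^{-N}\det(H-E)=D(z)-e^{-s}+\text{negligible}.
\label{det}
\end{equation}
Both sides are entire in $z$, so by the maximum principle Eq.~(\ref{det}) also holds near the zeros of $D$. Near any root of Eq.~(\ref{quant}), the exact spectrum is thus a holomorphic curve
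\begin{equation}
s=s_N(z)=-\ln D(z)+\text{negligible}.
\label{curve}
\end{equation}

On this curve, let $y$ be the exact solution that agrees with $w$ at $j=2N$ and $2N+1$. The product estimate shows that $\lambda^j(y_j-w_j)$ is negligible for $0\le j\le2N$. Since $\Delta=2\cosh gN$, the Cayley-Hamilton theorem shows that $e^{gj}(y_j-e^{-gN}y_{j+N})$ is periodic. It is an exact right eigenvector, and its second term is exponentially small.

The reflected argument gives the left eigenvector. We write $\psi^L_j$ for the components of the row vector. For $0\le j<N$,
\begin{equation}
\psi^R_j(z)=e^{gj}w_j+\text{negligible},\qquad \psi^L_j(z)=e^{-gj}\check w_j+\text{negligible}.
\end{equation}
Both are holomorphic in $z$, including at an EP.

Finally, put $\hat\xi_j=1/[v(\theta_j)\tilde\xi_j]$. The recursion for $\xi$ turns Eq.~(\ref{ansatz}) into
\begin{equation}
e^{gj}w_j=\sum_{l=0}^L\varphi_l(\theta_j)\,\tilde\xi_{j+l},\qquad
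e^{-gj}\check w_j=\sum_{l=0}^L\varphi_l(-\theta_j)\,\hat\xi_{j-l},
\label{local}
\end{equation}
where $\varphi_0=\beta$ and $\varphi_l(\theta)=e^{-gl}\ell_l(\theta+l\omega)\Pi_{l-1}(\theta)$. By Eq.~(\ref{short}), $|\varphi_l|\le\Lambda_{l+1}\lambda_c^{-l}$ on the real axis. Each $\varphi_l$ converges to a real trigonometric polynomial independent of $(z,s)$. Equation (\ref{local}) is the short-range map announced in the Introduction.

\medskip

{\it Appendix D: Overlaps.-} Let $z$, $z'$ and $z_0$ lie in a small disc on the curve (\ref{curve}).

{\bf Lemma 4.} {\it We have $a>0$. There is a constant $Z>0$ such that, locally uniformly and with all derivatives,}
\begin{align}
\frac{4\pi^2\lambda_c}{ZN^2}\sum_j\psi_j^L(z)\psi_j^R(z')&\to\mathcal B(z,z')=\sum_m\frac1{m^2-z}\,\frac{\Gamma_{z'}(x_m)}{\Gamma_z(x_m)},
\label{B}\\
\frac{\langle\psi^R(z)|\psi^R(z')\rangle}{\|\psi^R(z_0)\|^2}&\to\frac{\mathcal S(z,z')}{\mathcal S(z_0,z_0)},\qquad
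\mathcal S(z,z')=\int\overline{\Gamma_z}\,\Gamma_{z'}\,d\mu .
\label{S}
\end{align}

{\it Proof. The biorthogonal overlap.} Insert Eq.~(\ref{local}). The term $(j,l,l')$ is
\begin{equation}
\varphi_l(-\theta_j)\,\varphi'_{l'}(\theta_j)\,\frac{\tilde\xi'_{j+l'}}{\tilde\xi_{j+l'}}\,
\frac{e^{g(l+l')}}{\prod_{k=j-l}^{j+l'}v(\theta_k)} .
\end{equation}
The ratio $\tilde\xi'/\tilde\xi$ is bounded, by Lemma 1, and it is periodic up to a negligible error.

Assign this term to the site $j_m$ at which $|v|$ is smallest in the window $[j-l,j+l']$. For given $(l,l',m)$ there are at most $l+l'+1$ such terms. By Eq.~(\ref{short}), each is at most
\begin{equation}
N^2\Lambda_{l+l'+1}\lambda_c^{-l-l'}/(1+m^2).
\end{equation}
After division by $N^2$, this bound is summable, so we may take limits term by term.

For fixed $(l,l',m)$ and large $N$, the assigned windows are exactly those that contain $j_m$. Each such term equals $\hat\xi_{j_m}\tilde\xi'_{j_m}$ times a factor whose limit depends only on $l$, $l'$ and $j-j_m$. Let $Z$ be the sum of these limits. Since $N^2v(\theta_{j_m})\to4\pi^2\lambda_c(m^2-z)$, Lemma 1(a) gives Eq.~(\ref{B}), provided $Z\ne0$.

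{\it The constants.} For $z'=z$ and $s'=s$ the last computation also holds off the curve. It gives
\begin{equation}
N^{-2}\sum_{j=1}^N\check w_jw_j\to\frac Z{4\pi^2\lambda_c}\sum_m\frac1{m^2-z}.
\end{equation}
Differentiate the equation for $w$ in $z$ at fixed $s$, multiply by $\check w$, and sum by parts over a period. Use $w_{j+N}=w_j/(\lambda^ND)$ and $\check w_{j+N}=\lambda^ND\,\check w_j$. Up to a negligible error,
\begin{equation}
\partial_zE\,\sum_{j=1}^N\check w_jw_j=-W_0\,\partial_z\ln D=W_0\sum_m\frac1{m^2-z}.
\end{equation}
Together with Eq.~(\ref{Ez}), this gives $aZ=4\pi^2\lambda_cW>0$. In particular $a\ne0$.

For real $s$, the zeros of $\Delta$ lie in the spectrum of $h$ \cite{Teschl}. Since $\lambda^{-N}\Delta\to D$, there are zeros near $z=m^2>0$. The lower bound in Lemma 2 then excludes $a<0$. So $a>0$ and $Z>0$.

{\it The self-normal overlap.} Let $\mathcal N=\sum_{j<N}P_j^{-4}\geq1$. Lemma 1 gives $c\mathcal N\le\|\tilde\xi\|^2\le C\mathcal N$, and Eq.~(\ref{local}) gives $\|\psi^R\|^2\le C\mathcal N$.

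For the reverse bound, rewrite Eq.~(\ref{wron}) as
\begin{equation}
W_j\xi_j=w_jJ(-\theta_{j+1})-w_{j+1}J(-\theta_j)/v(\theta_j).
\end{equation}
Call $j$ good if $\|\theta_j-l\omega\|_{\mathbb T}\ge\delta\lambda_c^{-l/4}$ for all $0\le l\le L$. At good sites the two coefficients on the right are bounded by a constant depending only on $\delta$, by Lemma 3(i).

Since $\theta_j=j\alpha+O(1/N)$, Lemma 1(b) bounds the probability of the other sites by $C\delta^\tau+CLN^{-\tau}$. This is below $1/2$ for a small fixed $\delta$ and large $N$. Summing over the good sites gives $\|\psi^R\|^2\ge c\mathcal N$.

Now truncate the first sum in Eq.~(\ref{local}) at a fixed $l_0$. Express each $\tilde\xi_{j+l}$ through $\tilde\xi_{j+l_0}$ by the recursion, and replace all coefficients by their limits. The result is $\tilde\xi_{j+l_0}$ times a real trigonometric polynomial $Q$ in $\theta_{j+l_0}$, independent of $z$ and $N$. The error has norm at most $(\delta_{l_0}+o(1))\sqrt{\mathcal N}$, where $\delta_{l_0}\to0$ as $l_0\to\infty$. Hence
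\begin{equation}
\frac{\langle\psi^R(z)|\psi^R(z')\rangle}{\mathcal N}
=\sum_j\pi_N(j)\,Q(j\alpha)^2\,\overline{\Gamma^N(j)}\,\Gamma'^N(j)+O(\delta_{l_0})+o(1).
\end{equation}

The proof of Lemma 1(a) approximates $\Gamma^N$ uniformly by products with finitely many jumps. By Lemma 1(b), small neighborhoods of the jumps carry small weight. So Eq.~(\ref{mix}) applies, and the sum equals $\mathcal S(z,z')\sum_j\pi_N(j)Q(j\alpha)^2+o(1)$.

The last factor does not depend on $z$ or $z'$. For large $l_0$ it is bounded above and below, because $c\mathcal N\le\|\psi^R\|^2\le C\mathcal N$. It cancels in the ratio, and letting $l_0\to\infty$ gives Eq.~(\ref{S}).

The left sides of Eqs.~(\ref{B}) and (\ref{S}) are bounded and holomorphic, in $(z,z')$ and $(\bar z,z')$ respectively. Vitali's theorem gives convergence of all derivatives. $\square$

\medskip

{\it Appendix E: Proofs of the theorems.-}

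{\it Theorem 1.} Since $a>0$, the variable $\zeta=N^2(E-\mathcal E_N)/a=z+O(1/N)$ is a holomorphic coordinate on compact sets. By Eq.~(\ref{det}) and Rouch\'e's theorem, the eigenvalues with bounded $\zeta$ correspond, with multiplicity, to the roots of Eq.~(\ref{quant}). These roots are at most double, so their displacement in $z$ is at most the square root of a negligible quantity.

It remains to exclude other eigenvalues with ${\rm Re}\,\zeta\le X$, for fixed $X$. Choose $R$ so large that $|D(\zeta)|>e^{-s}+1$ on the left, top and bottom sides of the rectangle $[-R,X]\times[-R,R]$. The polynomial $\Delta(E)$ has only real zeros, and by Lemma 2 they satisfy $\zeta\ge-o(1)$. So $|\Delta|$ increases as one moves outward from those three sides.

Hence $|\Delta|>2\cosh gN$ on the rest of the half-plane ${\rm Re}\,\zeta\le X$, and there is no eigenvalue there. The numbers ${\rm Re}\,\kappa_n^2$ are nondecreasing in $n$, which fixes the labeling. $\square$

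{\it Theorem 2.} On the limiting curve $s=-\ln D(z)$,
\begin{equation}
\frac{ds}{dz}=\sum_m\frac1{m^2-z}=\mathcal B(z,z).
\end{equation}
This vanishes only when $\kappa\in\mathbb Z+\phi+\frac12$ and $\kappa\ne0$. At such a point $D=-4(-1)^N$. For real $s$ this happens only when $N$ is odd, $s=s_*$ and $n\ge1$.

Elsewhere, expand the fidelities to second order and use Lemma 4 with $ds/d\lambda=N/\lambda$. This gives
\begin{equation}
\Phi^B=2\dot z^2\,\partial_z\partial_{z'}\ln\mathcal B\big|_{z'=z},\qquad
\Phi^S=|\dot z|^2\,\partial_{\bar z}\partial_{z'}\ln\mathcal S\big|_{z'=z}.
\end{equation}
Introduce the weights $\rho_m=\dot z/(m^2-z)$, which sum to $1$, and the function
\begin{equation}
f(x)=\sum_m\rho_m\left(\tfrac12-\{x-x_m\}\right).
\end{equation}
It has slope $-1$ and jumps by $\rho_m$ at $x_m$. The definition of $\Gamma_z$ gives $\partial_s\ln\Gamma_z(x)=f(x)-f(0)$. Hence $\Phi^S={\rm Var}_zf$, which is Eq.~(\ref{PhiS}).

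The function in the definition of $\mathcal G$ has nonzero jumps, while $|\Gamma_z|^2d\mu$ has full support. So $\mathcal G(z)>0$ whenever $D(z)\ne0$.

Let $f_m$ be the average of the two one-sided limits of $f$ at $x_m$. Up to constants, the $s$-derivatives of $\ln\Gamma_z(x_m)$ and of $-\ln[(m^2-z)\Gamma_z(x_m)]$ are $f_m+\rho_m/2$ and $-f_m+\rho_m/2$. The function $\Phi^B$ is twice their covariance with the weights $\rho_m$.

Antisymmetry of the sawtooth gives $\sum\rho_mf_m=0$. Integrating $d(f^3)$ around the circle gives $\sum(\rho_mf_m^2+\rho_m^3/12)=\int_0^1f^2dx$. Therefore
\begin{equation}
\Phi^B=\frac23\sum_m\rho_m^3-\frac12\Big(\sum_m\rho_m^2\Big)^2-2\int_0^1f^2dx .
\label{rho}
\end{equation}
Differentiating $\sum\rho_m=1$ twice gives
\begin{equation}
\sum_m\rho_m^2=-\frac{\ddot z}{\dot z},\qquad \sum_m\rho_m^3=\frac{3\ddot z^{\,2}}{2\dot z^2}-\frac{\dddot z}{2\dot z}.
\end{equation}
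For $0\le t\le1$, the Green function of $-d^2/dt^2-4\pi^2\kappa^2$ gives
\begin{equation}
\sum_m\rho_me^{2\pi imt}=\frac{\cos[\pi\kappa(1-2t)+\pi\phi]}{\cos(\pi\kappa+\pi\phi)} .
\end{equation}
Parseval's formula for $\int f^2$ now turns Eq.~(\ref{rho}) into Eq.~(\ref{PhiB}).

For the limiting behavior, integrate the sawtooth functions in pairs:
\begin{equation}
2\int_0^1f^2dx=\frac16-\sum_{m,m'}\rho_m\rho_{m'}\{(m-m')\alpha\}\bigl(1-\{(m-m')\alpha\}\bigr).
\end{equation}
As $s\to+\infty$, $z$ tends to some $m_0^2$. If $m_0\ne0$, then $\rho_{\pm m_0}\to1/2$, and $\Phi^B\to-(1-2\{2m_0\alpha\})^2/8\ne0$. If $m_0=0$, then $\rho_m\simeq e^{-s}/(4\pi^2m^2)$ for $m\ne0$. These two cases give Eq.~(\ref{tails}).

At an EP, $z-k^2$ behaves as $(s-s_*)^{1/2}$. The first two terms of Eq.~(\ref{PhiB}) then give $-1/[8(s-s_*)^2]$ to leading order, while the series is $O(|s-s_*|^{-1})$. So $\Phi^B$ does not vanish identically on any of its intervals of analyticity, and its zeros are isolated. $\square$

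{\it Theorem 3.} For odd $N$, near $z=k^2$,
\begin{equation}
-\ln D(z)=s_*+\frac{\pi^2}{4k^2}(z-k^2)^2+O\bigl((z-k^2)^3\bigr).
\end{equation}
The function $s_N(z)$ is real for real $z$. By Eq.~(\ref{curve}), it has a unique critical point near $k^2$, which is real and nondegenerate. The critical value is $s_*$ plus a negligible term. Since $K$ is arbitrary, this gives $\lambda_{\rm EP}$.

The eigenvalue there is double. Its eigenspace is one-dimensional, because the Floquet multipliers $e^{\pm gN}$ are distinct. So it is a second-order EP. Away from $s_*$ the roots of Eq.~(\ref{quant}) are simple, and there is no other EP of these levels in the interval.

Near this point, $\sqrt{N(\lambda-\lambda_{\rm EP})/\lambda_c}$ is a holomorphic coordinate on the curve. Therefore
\begin{equation}
z'-z=\pm\left(\frac{2k}\pi+o(1)\right)\sqrt{\frac N{\lambda_c}}\left(\sqrt{\lambda'-\lambda_{\rm EP}}-\sqrt{\lambda-\lambda_{\rm EP}}\right).
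\end{equation}
Equation (\ref{S}) holds with all derivatives in a neighborhood of $z=k^2$. It gives $1-F^S=\frac12\bigl(\mathcal G(k^2)+o(1)\bigr)|z'-z|^2$. Combining the two formulas proves Eq.~(\ref{EP}). $\square$

\end{document}
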